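\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mS}{\mathcal{S}}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cd}{cd}
\newcommand{\spack}{s_{\mathrm{pack}}}
\newcommand{\snum}{s_{\mathrm{num}}}
\newcommand{\shr}{s_{\mathrm{HR}}}

\begin{document}
\title{Hodge theory for polymatroids beyond the ample cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hard Lefschetz theorem and the Hodge--Riemann relations for the
Chow ring of a polymatroid, with arbitrary building set, on a cone defined by
explicit nonlinear packing inequalities. This enlarges the ample cone of the
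Bergman fan. Along a natural scaling of the classes, the inequalities locate
the threshold for the K\"ahler package on all minors up to an absolute
constant. We also show that the exact analogue of the Nakai--Moishezon
criterion is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chow ring of a matroid satisfies the K\"ahler package \cite{AHK}. Pagaria
and Pezzoli \cite[Theorems 4.7 and 4.21]{PP} extended this to the Chow ring
$\DP(P,\mG)$ of a polymatroid $P=(E,\cd)$ with a building set $\mG$, for the
classes in their \emph{$\sigma$-cone}. Crowley, Huh, Larson, Simpson, and Wang
\cite{CHLSW} replaced the $\sigma$-cone by the larger \emph{ample cone of the
Bergman fan}. To our knowledge, this is the largest explicit cone available
for all polymatroids. If $P$ is realized by a complex subspace arrangement,
classical Hodge theory also covers the ample cone of the wonderful model
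\cite{DCP}.

The K\"ahler package can survive outside the ample cone, see
\cite[Example 2.4]{AHL} and \cite{LP}. For $N$ points in $\mathbb{P}^n$, with
hyperplane class $\alpha$ and exceptional classes $x_p$, the class
$s\alpha-\sum_p x_p$ is ample on the Bergman fan only for $s>N$. A direct
computation shows that it satisfies the Hodge--Riemann relations for all
$s>N^{1/n}$. We find the counterpart of $N^{1/n}$ for every polymatroid.

We assume $\hat1\in\mG$; the general case is a tensor product
\cite[Remark 4.1]{PP}. To a \emph{weight} $m\in\R^{\mG}$ we attach a class and
a family of rescaled weights:
\[
\ell_m=-\sum_{g\in\mG}m_gx_g,\qquad m(s)_g=s^{\cd(g)}m_g\quad(s>0).
\]
Every pair $f<g$, with $f$ a flat and $g\in\mG$, defines a \emph{minor}
$P_f^g$. The boundary strata of a wonderful model are products of wonderful
models of minors. Let $F(f)$ be the set of $\mG$-factors of $f$, and put
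\begin{gather*}
\mG(f,g)=\{h\in\mG\mid h<g,\ h\not\le f,\ F(f)\cup\{h\}\text{ is nested}\},\\
\cd_f(h)=\cd(h\vee f)-\cd(f).
\end{gather*}
For the maximal building set, $\mG(f,g)$ is the open interval $(f,g)$. We call
a positive weight \emph{packed} if
\begin{equation}\label{eq:packed}
\sum_{h\in\mG(f,g)}\Bigl(\frac{m_h}{m_g}\Bigr)^{\cd_f(h)}\le1
\qquad\text{for every minor }P_f^g.
\end{equation}
These inequalities resemble the volume constraint for ball packings \cite{MP}.
Our main result is the following (see Theorem \ref{thm:main}).

\begin{theo*}
Let $m$ be packed, let $s\ge2^{26}$, and let $\beta$ lie in the closure of the
ample cone of the Bergman fan. Then $\ell_{m(s)}+\beta$ satisfies the Hard
Lefschetz theorem and the Hodge--Riemann relations on $\DP(P,\mG)$.
\end{theo*}

No realizability is assumed. Every ample class of the Bergman fan has this
form, because packed weights form a nonempty cone. Even for realizable $P$,
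the theorem reaches classes outside the convex hull of the ample cones of all
realizations (Section \ref{sect:examples}).

The packing inequalities are also necessary, in the following sense. Fix a
positive weight $m$. Define $\spack$, $\snum$, and $\shr$ as the infima of the
numbers $s_0>0$ such that, respectively:
\begin{itemize}
\item $m(s_0)$ is packed;
\item on every minor, every top-degree product of $\alpha=-x_{\hat1}$ and of
classes induced by $\ell_{m(s)}$, for various $s>s_0$, has nonnegative degree;
\item on every minor, the class induced by $\ell_{m(s)}$ satisfies Hard
Lefschetz and Hodge--Riemann for all $s>s_0$.
\end{itemize}
Asking for the package on all minors is modeled on the Lefschetz fans of
\cite{ADH}. The three thresholds are comparable (see Theorem
\ref{thm:threshold}).

\begin{theo*}
For every polymatroid, building set, and positive weight,
\[
2^{-7}\spack\le\snum\le\shr\le2^{26}\spack.
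\]
\end{theo*}

The constants depend neither on the rank nor on the number of flats; we have
not optimized them. The equality $\snum=\shr$ would be an exact criterion of
Nakai--Moishezon type. It fails already for lines in $\mathbb{P}^3$
(Proposition \ref{prop:counter}), so some constant loss is unavoidable. We do
not describe the whole set of classes that satisfy the K\"ahler package.

\subsection*{Techniques}
Section \ref{sect:minors} collects the results that we quote. In Section
\ref{sect:stability} we prove a perturbation lemma for Hodge norms with
dimension-free constants. Section \ref{sect:levels} is a quantitative version
of the blow-up induction of \cite{AHK,PP}, in which all flats of the same
codimension are treated at once. Its constants depend on the rank. We remove
this dependence in Section \ref{sect:kahler} by a variant of the
local-to-global argument of \cite{McM} and \cite[Proposition 7.15]{AHK}.
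Section \ref{sect:optimal} proves the lower bound, and Section
\ref{sect:examples} contains two examples.

\section{Minors and polarizing cones}\label{sect:minors}

We use the terminology of \cite[Section 2]{PP}, with real coefficients, and
write $r=\cd(\hat1)$. For $T\subseteq\mG$ and $g\in\mG$ set
\[
c_T(g)=\cd(g)-\cd\bigl(\textstyle\bigvee T_{<g}\bigr).
\]
We recall three facts from \cite[Proposition 2.4]{PP}. An element of $\mG$
below a flat $f$ lies below exactly one factor of $f$. Two elements of $\mG$
with meet different from $\hat0$ have their join in $\mG$. If $T$ is nested,
then $F(\bigvee T)=\max T$. It follows that in a nested set $T$ the elements
above a given one form a chain, and that
\begin{equation}\label{eq:telescope}
\cd\bigl(\textstyle\bigvee T\bigr)=\sum_{t\in T}c_T(t),\qquad
c_T(t)\ge1\quad(t\in T).
\end{equation}

Put $\sigma_g=\sum_{h\ge g}x_h$ and $x_S=\prod_{g\in S}x_g$. The algebra
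$\DP(P,\mG)$ is generated by the $x_g$, with relations $x_S\sigma_g^b=0$ for
$b\ge c_S(g)$. Its degree map is normalized by $\deg\alpha^{r-1}=1$ and
extended by zero to the other degrees. The $\sigma$-cone $\Sigma$ consists of
the classes $-\sum d_g\sigma_g$ with all $d_g>0$. Such a class equals $\ell_m$
for $m_h=\sum_{p\le h}d_p$. By M\"obius inversion, a positive weight defines a
class of $\Sigma$ if all the ratios $m_h/m_g$ with $h<g$ are small enough.

The minor $P_f^g$ is obtained by restricting to $g$ and contracting the
factors of $f$ \cite[Lemma 4.12]{PP}. Its lattice is $[f,g]$ and its
codimension function is $\cd_f$. Its building set consists of the distinct
flats $h\vee f$ for $h\in\mG(f,g)\cup\{g\}$; we call $h$ the \emph{label} of
$h\vee f$. The class \emph{induced} by $\ell_m$ on $\DP(P_f^g)$ is $\ell_\mu$,
where
\begin{equation}\label{eq:induced}
\mu_h=m_h-\sum_{p\in F(f),\,p<h}m_p .
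\end{equation}

\begin{lemma}\label{lem:minors}\leavevmode
\begin{enumerate}
\item For $g\in\mG\setminus\{\hat1\}$ there is an isomorphism
\[
\DP(P,\mG)/\Ann(x_g)\cong\DP(P_{\hat0}^g)\otimes\DP(P_g^{\hat1})
\]
that identifies $\deg(x_g\,\cdot)$ with the product of the degree maps. It
sends $\alpha$ to $1\otimes\alpha$, the class $\ell_m$ to the sum of its two
induced classes, and $\Sigma$ into the product of the $\sigma$-cones.
\item A minor of a minor of $P$ is isomorphic to a minor of $P$, compatibly
with labels and induced weights.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite[Lemmas 4.14 and 4.20]{PP} we only have to compute the image of
$\ell_m=-\sum d_p\sigma_p$. The isomorphism sends $\sigma_p$ to
$\sigma_p\otimes1$ if $p\le g$, and to $1\otimes\sigma_{p\vee g}$ otherwise.
So a label $h$ receives the weight $m_h$ in the first factor and the weight
$\sum_{p\le h,\,p\not\le g}d_p=\mu_h$ in the second.

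(2) Let $h$ be a label of $P_f^g$ and $f\le f'<h\vee f$. The interval
$[\hat0,h\vee f]$ is the product of $[\hat0,h]$ and of the intervals
$[\hat0,p]$ with $p\in F(f)$, $p\not<h$. Hence $z\mapsto z\wedge h$ identifies
$[f',h\vee f]$ with $[f'\wedge h,h]$. In $P_f^g$, the factors of a flat $z$
are labeled by the elements of $F(z)$ not below $f$. Thus the labels agree,
and the two applications of \eqref{eq:induced} telescope.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $m$ be a positive weight with $m_h\le m_g$ whenever $h<g$, and let
$s\ge2$. The weight $\mu$ induced by $m(s)$ on any minor satisfies
$(1-1/s)\,m(s)_h\le\mu_h\le m(s)_h$.
\end{lemma}
\begin{proof}
Suppose that the sum in \eqref{eq:induced} has $k\ge1$ terms. The codimensions
of the corresponding factors $p$ add up to less than $\cd(h)$, so
$\cd(h)-\cd(p)\ge k$ for each of them. The sum is therefore at most
$ks^{-k}m(s)_h\le m(s)_h/s$.
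\end{proof}

Let $A$ be a real Poincar\'e duality algebra with a degree map. We call
$\ell\in A^1$ \emph{polarizing} if it satisfies Hard Lefschetz and
Hodge--Riemann. By continuity, a limit of polarizing classes that satisfies
Hard Lefschetz is polarizing. We need two deeper facts.

\begin{theorem}\label{thm:cones}\leavevmode
\begin{enumerate}
\item The connected components of the set of polarizing classes are open
convex cones \cite[Proposition 1.2.2]{KK}.
\item Let $\mK$ be such a component and $\omega\in\mK$. Every class of $\mK$
is polarizing on $A/\Ann(\omega)$, with degree map $\deg(\omega\,\cdot)$
\cite[Lemma 1.16]{CKS}, \cite[Theorem 3.2]{Cat}.
\end{enumerate}
\end{theorem}

Iterating (2) and taking limits, we see that a top-degree product of classes
in $\overline{\mK}$ has nonnegative degree. We write $\mK(P)$ for the
component in $\DP^1(P,\mG)$ that contains $\Sigma$; it exists by
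\cite[Theorem 4.21]{PP}. The ample cone of the Bergman fan is convex, contains
$\Sigma$, and consists of polarizing classes \cite[Section 4]{CHLSW}. Hence it
lies in $\mK(P)$.

\section{Stability of the Hodge norm}\label{sect:stability}

A \emph{polarized space} of degree $N$ is a triple $(V,Q,\ell)$ as follows.
The space $V$ is real, graded, and finite-dimensional. The symmetric form $Q$
pairs $V^k$ perfectly with $V^{N-k}$ and vanishes on the other pairs. The
operator $\ell$ is $Q$-symmetric, has degree one, and satisfies Hard Lefschetz
and Hodge--Riemann.

The \emph{Hodge norm} is the Euclidean norm for which the Lefschetz
decomposition is orthogonal and
\[
\|\ell^au\|^2=(-1)^k\frac{a!}{(d-a)!}\,Q(\ell^du,u)
\qquad(u\in V^k\text{ primitive},\ d=N-2k).
\]
We use the following standard properties.
\begin{itemize}
\item Let $\Lambda$ be the adjoint of $\ell$, and let $H$ act on $V^k$ by
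$2k-N$. Then $(\ell,H,\Lambda)$ is an $\mathfrak{sl}_2$-triple, and
$\|\ell\|\le(N+1)/2$.
\item We have $Q(u,v)=\langle u,*v\rangle$ for an isometry $*$, which is the
Weyl element up to the sign $(-1)^k$ on $V^k$.
\item Tensor products of polarized spaces are polarized, and their Hodge norm
is the tensor product norm.
\item Raising all degrees by one and changing the sign of $Q$ gives a
polarized space of degree $N+2$ with the same norm.
\end{itemize}

\begin{proposition}\label{prop:stability}
Let $(V,Q_0,\ell_0)$ be a polarized space of degree $N$ with Hodge norm
$\|\cdot\|$. Let $Q$ be a symmetric form that pairs $V^k$ only with $V^{N-k}$,
and let $\ell$ be a $Q$-symmetric operator of degree one. Suppose that
$\|Q-Q_0\|\le1/32$ and $\|\ell-\ell_0\|\le1/32$. Then $(V,Q,\ell)$ is
polarized, and its squared Hodge norm lies between $\frac12\|\cdot\|^2$ and
$2\|\cdot\|^2$.
\end{proposition}

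The proof rests on a bounded solution of the commutator equation.

\begin{lemma}\label{lem:commutator}
There is a linear map $\Gamma$, from operators of degree one to operators of
degree zero, such that $[\ell_0,\Gamma(Z)]=Z$ and $\|\Gamma(Z)\|\le2\|Z\|$.
\end{lemma}
\begin{proof}
The triple $(\ell_0,H,\Lambda)$ integrates to a unitary action of
$\mathrm{SU}(2)$ on $V_{\mathbb C}$, so conjugation preserves operator norms.
Apply the representation theory of $\mathfrak{sl}_2$ to $\operatorname{End}(V)$.
It gives a unique $Y=\Gamma(Z)$ of degree zero with $[\ell_0,Y]=Z$ whose
average over $\mathrm{SU}(2)$ vanishes.

Let $R_\theta$ be the conjugation by $\exp(\theta(\ell_0-\Lambda)/2)$, and let
$p_0$ be the projection onto the operators of degree zero. The projection is
an average of conjugations by $\exp(itH)$, so it does not increase norms.
Since $R_{-\theta}H=\cos\theta\,H+\sin\theta\,(\ell_0+\Lambda)$, we have
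\[
0=p_0[H,R_\theta Y]=\sin\theta\;p_0R_\theta[\ell_0+\Lambda,Y].
\]
Therefore the derivative of $\varphi(\theta)=p_0R_\theta Y$ is
$\frac12p_0R_\theta[\ell_0-\Lambda,Y]=p_0R_\theta Z$, which has norm at most
$\|Z\|$. In Euler angles, the vanishing of the average reads
$\int_0^\pi\varphi(\theta)\sin\theta\,d\theta=0$. Hence
\[
\|Y\|=\Bigl\|\frac12\int_0^\pi(\varphi(0)-\varphi(\theta))\sin\theta\,d\theta\Bigr\|
\le\frac\pi2\|Z\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stability}]
Put $Z=\ell-\ell_0$. The map $Y\mapsto\Gamma((1+Y)Z)$ is a contraction, and its
fixed point satisfies $\|Y\|\le1/15$. For $U=1+Y$, the fixed point equation
gives $U\ell=\ell_0U$. Write $Q(U^{-1}u,U^{-1}v)=Q_0(\Theta u,v)$. The operator
$\Theta$ has degree zero and commutes with $\ell_0$. Moreover,
\[
\|\Theta-1\|\le\tfrac{33}{32}\bigl(\tfrac{15}{14}\bigr)^2-1<\tfrac15 .
\]
Thus $\Theta$ preserves the primitive subspaces, and
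$(V,Q_0(\Theta\,\cdot,\cdot),\ell_0)$ is polarized with Hodge inner product
$\langle\Theta\,\cdot,\cdot\rangle$. So $(V,Q,\ell)$ is polarized, and the
squared Hodge norm of $u$ is $\langle\Theta Uu,Uu\rangle$. This lies between
$\frac45(\frac{14}{15})^2\|u\|^2$ and $\frac65(\frac{16}{15})^2\|u\|^2$.
\end{proof}

\section{The decomposition by codimension}\label{sect:levels}

This section proves a first form of the main theorem.

\begin{proposition}\label{prop:first}
Let $m$ be a positive weight such that, for every minor $P_f^g$,
\begin{equation}\label{eq:strong}
\sum_{h\in\mG(f,g)}\Bigl(2^{16}\Bigl(\frac r{\cd(h)}\Bigr)^2
64^{\cd(g)-\cd(h)}\,\frac{m_h}{m_g}\Bigr)^{\cd_f(h)}\le1.
\end{equation}
Then $\ell_m\in\mK(P)$.
\end{proposition}

\subsection{Partial Chow rings}
Let $0\le j<r$, and let $T$ be a nested set whose elements have codimension at
most $j$. Define $A_T^j$ as the algebra generated by the $x_g$ with
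$\cd(g)>j$, with relations
\[
x_S\sigma_g^b=0\qquad\text{for }b\ge c_{S\cup T}(g).
\]
Here $g$ and all elements of $S$ have codimension greater than $j$. The
relations with $b=0$ give $x_S=0$ whenever $S\cup T$ is not nested. We have
$A_\emptyset^0=\DP(P,\mG)$. In a realization, $A_T^j$ describes the strict
transform of the subspace $\bigvee T$ after the blow-ups of codimension greater
than $j$.

For $T\subseteq T'$ there is a \emph{restriction} $A_T^j\to A_{T'}^j$,
$x_g\mapsto x_g$. We denote it by $u\mapsto u|_h$ when $T'=T\cup\{h\}$.

\begin{lemma}\label{lem:partial}
The top degree of $A_T^j$ is $N_T=r-1-\cd(\bigvee T)$, and $\alpha^{N_T}$ is a
basis in that degree. If $\bigvee T=\bigvee T'$, the restriction is an
isomorphism.
\end{lemma}
\begin{proof}
Call $\prod_{g\in S}x_g^{b_g}$ \emph{standard} if $S\cup T$ is nested and
$0<b_g<c_{S\cup T}(g)$ for all $g\in S$. A nonstandard monomial either vanishes
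or can be rewritten by replacing some factors $x_g$ with factors $x_h$, $h>g$.
So the standard monomials span $A_T^j$. The Leray model of \cite{PP} has
additional exterior generators $e_g$, and $e_Tx_S\sigma_g^b=0$ holds there for
$b\ge c_{S\cup T}(g)$. Hence $u\mapsto e_Tu$ is a well-defined linear map from
$A_T^j$ to that model. By \cite[Corollary 2.8]{PP} it sends the standard
monomials to distinct basis elements, so they are independent. The first claim
now follows from \eqref{eq:telescope}.

For the second claim we show that $T$ and $T'$ have the same standard
monomials. Notice that $\max T=\max T'$. Suppose that $S\cup T$ is nested,
while $S\cup T'$ contains an antichain $Y$ with $|Y|\ge2$ and
$\bigvee Y\in\mG$. Then $Y$ meets $S$. Replace each element of $Y\cap T'$ by
the element of $\max T$ above it. The join stays in $\mG$, so the new set has a
greatest element. For reasons of codimension this element lies in $Y\cap S$,
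and it dominates $Y$, a contradiction. Finally, if $t\in T'$ lies below
$g\in S$, so does the element of $\max T$ above $t$. Hence
$c_{S\cup T}(g)=c_{S\cup T'}(g)$.
\end{proof}

We normalize $\deg\alpha^{N_T}=1$ on $A_T^j$, and we set
\[
\mG_T^i=\{h\in\mG\mid\cd(h)=i,\ h\not\le\textstyle\bigvee T,\
T\cup\{h\}\text{ is nested}\}.
\]

Now let $1\le j<r$, and assume that the elements of $T$ have codimension less
than $j$. Let $\mS$ be the family of the sets $S\subseteq\mG_T^j$ with
$S\cup T$ nested, and put $C_S=A_{T\cup S}^j$. For $g\in\mG_T^j$ put
\[
c_g=c_T(g),\qquad y_g=-\sigma_g,\qquad\nu_g=-\sum_{h>g}x_h,
\]
so that $x_g=\nu_g-y_g$. For $S\in\mS$, $a\in\mathbb N^S$, and $v\in C_S$, the
presentations show that
\[
[S,a,v]=x_S\,v\prod_{g\in S}y_g^{a_g}
\]
is a well-defined element of $A_T^{j-1}$. It vanishes if some $a_g\ge c_g$,
because $y_g^{c_g}=0$.

\begin{lemma}\label{lem:blowup}
The elements $[S,a,v]$ with all $a_g\le c_g-2$ span $A_T^{j-1}$. Moreover,
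$\deg[S,a,v]=\deg v$ if all $a_g=c_g-1$, and $\deg[S,a,v]=0$ otherwise.
\end{lemma}
\begin{proof}
Since $x_g=\nu_g-y_g$, the elements $[S,a,v]$ with all $a_g<c_g$ span. The
identity
\begin{equation}\label{eq:overflow}
\sum_{k=0}^{c_g-1}x_gy_g^k\nu_g^{c_g-1-k}=\nu_g^{c_g}-y_g^{c_g}=\nu_g^{c_g}
\end{equation}
eliminates the exponents $c_g-1$. This proves the first claim.

For the second, assume that $[S,a,v]$ is homogeneous of degree $N_T$ and that
all $a_g<c_g$. By \eqref{eq:telescope}, the top degree of $C_S$ is
$N'=N_T-\sum_{g\in S}c_g$. So $v=0$ unless all $a_g=c_g-1$. In that case we
may take $v=\alpha^{N'}$. Choose $g\in S$. By \eqref{eq:overflow} and induction
on $|S|$, we have $\deg[S,a,v]=\deg(\nu_g^{c_g}\alpha^{N'})$, computed in
$C_{S\setminus g}$. If $g<h<\hat1$, then $h\not\le\bigvee(T\cup S)$, so
$x_h\alpha^{N'}=0$ is a relation of $C_{S\setminus g}$. We may therefore
replace $\nu_g$ by $\alpha$, and the degree is $1$.
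\end{proof}

\subsection{Norm estimates}

\begin{proof}[Proof of Proposition \ref{prop:first}]
Put $\epsilon=2^{-8}$ and $w_i=r/i$. With the convention $(-1)!=1$, define
\[
\ell^j=-\sum_{\cd(g)>j}m_gx_g,\qquad
\nu_h^j=-\sum_{g>h,\ \cd(g)>j}x_g,\qquad
\varpi_T(h)=\frac{m_h^{c_T(h)}}{(c_T(h)-2)!}.
\]
In $\ell^j$ and $\nu_h^j$ the superscript is an index.

We first draw two consequences of \eqref{eq:strong}. Let $g\in\mG$ and
$e=\cd(g)-i\ge1$. Taking $f=\hat0$ gives
\begin{equation}\label{eq:ratio}
e\,m_h/m_g\le\epsilon w_i^{-1}16^{-e}\qquad(h<g,\ \cd(h)=i).
\end{equation}
Next, let $T$ be nested, with elements of codimension less than $\cd(g)$. For
$h\in\mG_T^i$ below $g$, write $b=c_T(h)$. By \eqref{eq:telescope},
$c_T(g)-b=c_{T\cup\{h\}}(g)\le e$. So $\binom{c_T(g)}b\le(e+1)^b\le2^{eb}$. We
also have $b!/(b-2)!\le2^b$. Hence \eqref{eq:strong}, with
$f=\bigvee T_{<g}$, gives
\begin{equation}\label{eq:sum}
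\sum_{\substack{h\in\mG_T^i\\h<g}}\varpi_T(h)\,\frac{b!}{m_g^b}\binom{c_T(g)}b
\le\sum_{\substack{h\in\mG_T^i\\h<g}}\Bigl(\frac{4^em_h}{m_g}\Bigr)^b
\le\epsilon^2w_i^{-2}16^{-e}.
\end{equation}

We prove the following statements by descending induction on $j$. They concern
all nested sets $T$ with elements of codimension at most $j$, and all
$1\le i\le j$. The norms are the Hodge norms of $\ell^j$.
\begin{enumerate}
\item[(a)] $A_T^j$ satisfies Poincar\'e duality, and $\ell^j$ is polarizing.
\item[(b)] If $h\in T$ and $\cd(h)=i$, multiplication by $m_h\nu_h^j$ on
$A_T^j$ has norm at most $\epsilon w_i^{-1}16^{i-j}$.
\item[(c)] For all $u\in A_T^j$,
\[
\sum_{h\in\mG_T^i}\varpi_T(h)\,\|u|_h\|^2\le\epsilon^2w_i^{-1}16^{i-j}\|u\|^2.
\]
\end{enumerate}

For $j=r-1$ we have $A_T^j=\R[\alpha]/(\alpha^c)$ with $c=c_T(\hat1)$, and
$\ell^j=m_{\hat1}\alpha$. So (a) holds, and
$\|\alpha^a\|^2=m_{\hat1}^{c-1-2a}a!/(c-1-a)!$. In (b) we have $\nu_h^j=\alpha$
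and $c\le r-i$. Multiplication by $m_{\hat1}\alpha$ has norm at most $c/2$, so
(b) follows from \eqref{eq:ratio}. Restriction to $h$ multiplies
$\|\alpha^a\|^2$ by at most $m_{\hat1}^{-b}\,b!\binom cb$, so (c) follows from
\eqref{eq:sum}.

Assume the statements for $j\ge1$, and let the elements of $T$ have
codimension less than $j$. Write $w=w_j$. Every $S\in\mS$ is a nested
antichain, so $|S|\le w$. The case $i=j$ of (b) and (c) says that, for
$v\in C_S$,
\begin{equation}\label{eq:input}
\|m_g\nu_gv\|\le\frac\epsilon w\|v\|\quad(g\in S),\qquad
\sum_{g\in\mG_{T\cup S}^j}\varpi_T(g)\|v|_g\|^2\le\frac{\epsilon^2}w\|v\|^2.
\end{equation}

\emph{Step 1: the model space.}
Let $V$ be the formal direct sum of the spaces $[S,a,C_S]$ with all
$a_g\le c_g-2$. Let $W$ be the analogous sum in which exactly one exponent is
$a_g=c_g-1$ and the others satisfy the previous bound. Declare all the summands
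orthogonal, with $\|[S,a,v]\|^2=\|v\|^2\prod_{g\in S}\rho_g(a_g)$, where
\[
\rho_g(k)=\frac{m_g^{c_g-2-2k}\,k!}{(c_g-2-k)!}\quad(k\le c_g-2),\qquad
\rho_g(c_g-1)=\frac1{\varpi_T(g)}.
\]
Notice that
\begin{equation}\label{eq:rho}
m_g^2\rho_g(0)=\varpi_T(g),\qquad
m_g^2\rho_g(c_g-1)=\rho_g(c_g-2)\quad\text{if }c_g\ge2.
\end{equation}

On $V$, let $Y_g$ and $Z_g$ raise and lower $a_g$ by one. They give zero if
$g\notin S$ or if the exponent leaves its range. We have
$\|m_gY_g\|\le c_g/2$ and $\|Z_g\|\le m_g$. Put
$\ell_0=\ell^j+\sum_gm_gY_g$. Define
\[
Q_0([S,a,v],[S,a',v'])=(-1)^{|S|}\deg(vv')
\quad\text{if all }a_g+a'_g=c_g-2,
\]
and let $Q_0$ vanish on the other pairs of summands. The part of $V$ indexed by
$S$ is the tensor product of $C_S$ with the algebras $\R[y_g]/(y_g^{c_g-1})$,
shifted by $|S|$. So $(V,Q_0,\ell_0)$ is polarized of degree $N_T$, and its
Hodge norm is the norm just defined.

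Let $Q$ be the pullback to $V$ of the Poincar\'e pairing of $A_T^{j-1}$. We
compute it from Lemma \ref{lem:blowup} and the identity
\begin{equation}\label{eq:product}
x_Sx_{S'}=x_{S\cup S'}\prod_{g\in S\cap S'}(\nu_g-y_g).
\end{equation}
The parts with $S\ne S'$ are orthogonal, and $Q=Q_0(D\,\cdot,\cdot)$ with
$D=\prod_{g\in S}(1-\nu_gZ_g)$ on the part $S$. By \eqref{eq:input},
$\|D-1\|\le(1+\epsilon/w)^w-1\le2\epsilon$. So $Q$ is nondegenerate, and the
surjection $V\to A_T^{j-1}$ is an isomorphism. We identify the two spaces, and
we let $\pi\colon V\oplus W\to V$ be the evaluation map.

\emph{Step 2: the restriction of $\pi$ to $W$ has norm at most
$4\epsilon/\sqrt w$.}
Let $z\in W$ and $u\in V$. Write $z_{S,g}$ for the component of $z$ with index
$S$ and $a_g=c_g-1$, and $u_S$ for the component of $u$ with index $S$. By
\eqref{eq:product} and Lemma \ref{lem:blowup}, $z_{S,g}$ pairs only with
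$u_{S\setminus g}$, which enters through its restriction to $g$, and with the
terms of $u_S$ having $a_g=0$, which enter multiplied by $\nu_g$. In the
remaining variables the pairing has the form found in Step 1, so its norm is at
most $1+2\epsilon$. Using \eqref{eq:input} and \eqref{eq:rho} we get
\[
|\deg(\pi(z)u)|\le(1+2\epsilon)\sum_{S,\ g\in S}\|z_{S,g}\|
\Bigl(\varpi_T(g)^{1/2}\|u_{S\setminus g}|_g\|+\frac\epsilon w\|u_S\|\Bigr).
\]
Here the restriction acts on the coefficients $v$ only. By the Cauchy--Schwarz
inequality and \eqref{eq:input}, the right side is at most
$(1+2\epsilon)\,2\epsilon w^{-1/2}\|z\|\|u\|$. The claim follows, because
$\deg(\pi(z)u)=Q_0(D\pi(z),u)$ and $(1+2\epsilon)\|D^{-1}\|\le2$. In
particular, $\|\pi\|^2\le2$.

\emph{Step 3: proof of (a).}
Let $X_\lambda$ be multiplication by $-\sum_{g\in\mG_T^j}\lambda_gx_g$. We claim
that
\begin{equation}\label{eq:X}
\Bigl\|X_\lambda-\sum_g\lambda_gY_g\Bigr\|\le8\epsilon\max_g|\lambda_g/m_g|.
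\end{equation}
We may assume that the maximum is $1$. For $g\in S$ we use $-x_g=y_g-\nu_g$.
The difference in \eqref{eq:X}, applied to a unit vector, then has three parts.
\begin{itemize}
\item The terms $-\lambda_g\nu_g$ with $g\in S$. Their total norm is at most
$\epsilon$, by \eqref{eq:input}.
\item The terms in which $\lambda_gy_g$ raises $a_g$ to $c_g-1$. By
\eqref{eq:rho} they form a vector of $W$ of norm at most $\sqrt w$. By Step 2
its image has norm at most $4\epsilon$.
\item The terms $-\lambda_g[S\cup\{g\},(a,0),v|_g]$ with $g\notin S$. At most
$w$ of them land in any one summand of $V\oplus W$. By \eqref{eq:input} and
\eqref{eq:rho} their sum has norm at most $\epsilon$, so its image has norm at
most $2\epsilon$.
\end{itemize}
This proves \eqref{eq:X}. Since $\ell^{j-1}=\ell^j+X_m$, we obtain
$\|\ell^{j-1}-\ell_0\|\le8\epsilon=1/32$. Proposition \ref{prop:stability}
gives (a). It also shows that the squared Hodge norm of $A_T^{j-1}$ is within a
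factor $2$ of the squared norm of $V$.

\emph{Step 4: proof of (b).}
Let $h\in T$ have codimension $i$, and put $e=j-i$. We have
$m_h\nu_h^{j-1}=m_h\nu_h^j+X_\lambda$, where $\lambda_g=m_h$ if $g>h$ and
$\lambda_g=0$ otherwise. The first term acts on each $C_S$, with norm at most
$\epsilon w_i^{-1}16^{-e}$ by induction. Each $S$ contains at most one $g>h$,
and this $g$ has $c_g\le e$. So \eqref{eq:X} and \eqref{eq:ratio} give
\[
\|X_\lambda\|\le(e/2+8\epsilon)\max_g\lambda_g/m_g\le\epsilon w_i^{-1}16^{-e}.
\]
Passing to the Hodge norm at most doubles operator norms. We obtain the bound
$4\epsilon w_i^{-1}16^{-e}$, which implies (b) for $j-1$.

\emph{Step 5: proof of (c).}
Let $e=j-i\ge1$, $h\in\mG_T^i$, and $b=c_T(h)$. Steps 1--3 apply to
$T'=T\cup\{h\}$; we mark the resulting objects with a prime. The restriction of
$[S,a,v]\in V$ to $h$ vanishes unless $S\cup T'$ is nested. If it is nested,
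there are two cases.

Suppose that no element of $S$ lies above $h$. Then $h\in\mG_{T\cup S}^i$ and
$\varpi_{T\cup S}(h)=\varpi_T(h)$. The restriction is $[S,a,v|_h]\in V'$, and
$\rho'_g=\rho_g$ for all $g\in S$.

Otherwise, exactly one $g\in S$ lies above $h$. Then $C'_S=C_S$ by Lemma
\ref{lem:partial}, we have $c'_g=c_g-b$, and the data of the other elements of
$S$ are unchanged. The restriction is zero if $a_g\ge c'_g$, and it is
represented by $[S,a,v]\in V'\oplus W'$ otherwise. The ratio
$\rho'_g(a_g)/\rho_g(a_g)$ equals $m_g^{-b}\,b!\binom{c_g-2-a_g}b$ for
$a_g\le c'_g-2$, and it is at most $m_g^{-b}(b-1)!$ for $a_g=c'_g-1$. In both
cases it is at most $m_g^{-b}\,b!\binom{c_g}b$.

For $u\in V$ this gives a vector $u_h\in V'\oplus W'$ with $\pi'(u_h)=u|_h$.
Distinct summands of $V$ go to distinct summands. We bound the first case by
the inductive hypothesis (c), and the second by \eqref{eq:sum} for each of the
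at most $w\le w_i$ elements of $S$:
\[
\sum_{h\in\mG_T^i}\varpi_T(h)\|u_h\|^2
\le\bigl(w_i^{-1}+ww_i^{-2}\bigr)\epsilon^216^{-e}\|u\|^2
\le2\epsilon^2w_i^{-1}16^{-e}\|u\|^2.
\]
Applying $\pi'$ costs a factor $2$, and passing to the Hodge norms costs a
factor $2$ on each side. The resulting constant is
$\epsilon^2w_i^{-1}16^{1-e}$, which is (c) for $j-1$.

The induction is complete. For $j=0$, statement (a) says that $\ell_m$ is
polarizing. The weight $m(s)$ also satisfies \eqref{eq:strong} for every
$s\ge1$, and $\ell_{m(s)}\in\Sigma$ for large $s$. Hence $\ell_m\in\mK(P)$.
\end{proof}

\section{K\"ahler package}\label{sect:kahler}

\begin{theorem}\label{thm:main}
Let $m$ be packed and $s\ge2^{26}$. For every minor $M$, the class induced by
$\ell_{m(s)}$ lies in $\mK(M)$. In particular, $\ell_{m(s)}+\beta$ is
polarizing on $\DP(P,\mG)$ for every $\beta$ in the closure of the ample cone
of the Bergman fan.
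\end{theorem}

To remove the factor $(r/\cd(h))^2$ from \eqref{eq:strong}, we use the
following lemma. It reduces the problem to comparing each weight with the top
weight.

\begin{lemma}\label{lem:nakai}
Let $\ell=\kappa+\sum_{g\ne\hat1}t_gx_g$ with $\kappa\in\mK(P)$ and $t_g\ge0$.
Suppose that, for every $g\ne\hat1$, the image of $\ell$ modulo $\Ann(x_g)$
lies in $\mK(P_{\hat0}^g)\times\mK(P_g^{\hat1})$. Then $\ell\in\mK(P)$.
\end{lemma}
\begin{proof}
Write $A=\DP(P,\mG)$ and $\mK=\mK(P)$. Choose $\omega\in\Sigma$ with
$\kappa-\omega\in\mK$, and let $t_0=\inf\{t\ge0\mid\ell+t\omega\in\mK\}$. The
class $\ell+t_0\omega$ satisfies the hypotheses of the lemma. If it lies in the
open set $\mK$, then $t_0=0$. So we may assume $\ell\in\overline{\mK}$.

We show that $\ell$ is polarizing on $A_a=A/\Ann(\omega^a)$, by descending
induction on $a$. The top degree of $A_a$ is $N=r-1-a$, and the case $N=0$ is
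trivial. By Theorem \ref{thm:cones}, every class of $\mK$ is polarizing on
$A_a$. So it suffices to prove that, for $k<N/2$, the kernel $R$ of
$\ell^{N-2k}$ on $A_a^k$ is zero. For $\xi\in A^1$ and $u\in R$ put
\[
q_\xi(u)=(-1)^k\deg(\omega^a\xi\,\ell^{N-2k-1}u^2).
\]

The map $A_a^k\to A_{a+1}^k$ is injective, by Hard Lefschetz for $\omega$, and
it sends $R$ to $\ell$-primitive classes. By induction, $q_\omega$ is positive
definite. By Lemma \ref{lem:minors}(1) and Theorem \ref{thm:cones}, $\ell$ is
polarizing on $A/\Ann(x_g\omega^a)$. The image of $R$ is primitive there too,
so $q_{x_g}\ge0$.

We claim that $q_\xi\ge0$ for all $\xi\in\mK$. Consider on $A_a^k$ the forms
\[
B_{\xi,t}(u)=(-1)^k\deg(\omega^a(\ell+t\xi)^{N-2k}u^2).
\]
For $t>0$ we have $\ell+t\xi\in\mK$, so their signature depends neither on
$\xi$ nor on $t$. The form $B_0$ at $t=0$ has radical $R$, and the derivative
at $t=0$ restricts to $(N-2k)q_\xi$ on $R$. Taking $\xi=\omega$, we see that
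$B_{\xi,t}$ has exactly as many negative eigenvalues as $B_0$. A vector
$u\in R$ with $q_\xi(u)<0$ would produce one more for small $t$. This proves
the claim.

Finally, $0=q_\ell=q_\omega+q_{\kappa-\omega}+\sum t_gq_{x_g}$ on $R$. The
first summand is positive definite and the others are nonnegative, so $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction on the rank $r'=\cd(g)-\cd(f)$ of $M=P_f^g$. The case
$r'=1$ is trivial. For $0\le e<r'$ put
\[
\Phi(e)=\prod_{k=r'-e}^{r'-1}2^{22}\Bigl(\frac{r'}k\Bigr)^2.
\]
We have $\prod_{k=1}^{r'-1}r'/k=r'^{\,r'}/r'!\le\exp(r'-1)$. So the product of
the $e$ smallest of these factors is at most $\exp(e)$, and
$\Phi(e)\le2^{25e}$.

For a label $h$ of $M$ put $e_h=r'-\cd_f(h)$ and $m'_h=m_h/\Phi(e_h)$. By Lemma
\ref{lem:minors}(2), the restriction of $m$ to the labels is a packed weight on
$M$. For labels $h<h'$ we have
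\[
\frac{\Phi(e_h)}{\Phi(e_{h'})}\ge
2^{16}\Bigl(\frac{r'}{\cd_f(h)}\Bigr)^2\,64^{\cd_f(h')-\cd_f(h)}.
\]
Hence $m'$ satisfies \eqref{eq:strong} on $M$, and $\ell_{m'}\in\mK(M)$ by
Proposition \ref{prop:first}.

Let $\mu$ be the weight induced by $m(s)$ on $M$. A packed weight is
nondecreasing, so Lemma \ref{lem:weights} applies. For a label $h\ne g$ we have
$1\le e_h\le\cd(g)-\cd(h)$, and therefore
\[
\frac{\mu_h}{\mu_g}\le2s^{-e_h}\frac{m_h}{m_g}
\le2^{-25e_h}\frac{m_h}{m_g}\le\frac{m'_h}{m'_g}.
\]
Thus $\ell_\mu-(\mu_g/m'_g)\ell_{m'}$ is a nonnegative combination of the
generators with label $h\ne g$. The other hypothesis of Lemma \ref{lem:nakai}
holds by induction and Lemma \ref{lem:minors}. So $\ell_\mu\in\mK(M)$.

The last assertion follows from $\mK(P)+\overline{\mK(P)}\subseteq\mK(P)$.
\end{proof}

\section{The Hodge--Riemann threshold}\label{sect:optimal}

\begin{theorem}\label{thm:threshold}
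Every positive weight satisfies
$2^{-7}\spack\le\snum\le\shr\le2^{26}\spack$.
\end{theorem}

The first inequality comes from the following estimate.

\begin{lemma}\label{lem:necessary}
Let $\mu,\mu'$ be positive weights with $\mu_h/\mu_g\le\frac12\mu'_h/\mu'_g$
for all $h<g$. Suppose that, on every minor, all top-degree products of
$\alpha$ and of the classes induced by $\ell_\mu$ and $\ell_{\mu'}$ have
nonnegative degree. Then
\[
\sum_{h\in\mG,\ \cd(h)=b}(\mu_h/\mu_{\hat1})^b\le2^{b-1}\qquad(1\le b<r).
\]
\end{lemma}
\begin{proof}
For $g\in\mG$, let $\lambda_g=\alpha-\sum_{h<g}(\mu_h/\mu_g)x_h$ be the
normalized induced class on $P_{\hat0}^g$. Define $\lambda'_g$ in the same way
from $\mu'$, and put $v_a(g)=\deg(\alpha^{\cd(g)-1-a}\lambda_g^a)$.

By Lemma \ref{lem:minors}, the product of an $x_h$, $h<g$, with a monomial in
$\alpha$ and $\lambda_g$ has nonnegative degree. Both $\alpha-\lambda_g$ and
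$\lambda_g-\frac12\alpha-\frac12\lambda'_g$ are nonnegative combinations of
these $x_h$. It follows that $\frac12v_{a-1}(g)\le v_a(g)\le v_{a-1}(g)$, and
so $2^{-a}\le v_a(g)\le1$. Using Lemma \ref{lem:minors}(1) again,
\begin{align*}
1\ge v_{b-1}(\hat1)-v_b(\hat1)
&=\sum_{h\ne\hat1}\frac{\mu_h}{\mu_{\hat1}}
\deg\bigl(x_h\alpha^{r-1-b}\lambda_{\hat1}^{b-1}\bigr)\\
&\ge\sum_{\cd(h)=b}\Bigl(\frac{\mu_h}{\mu_{\hat1}}\Bigr)^bv_{b-1}(h).
\end{align*}
Since $v_{b-1}(h)\ge2^{1-b}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The last inequality is Theorem \ref{thm:main}. On a minor $M$, the classes
induced by $\ell_{m(s)}$ for $s>\shr$ form a path of polarizing classes. For
large $s$ it enters the $\sigma$-cone, so it lies in $\mK(M)$. As
$\alpha\in\overline{\mK(M)}$, we obtain $\snum\le\shr$.

By rescaling, it remains to show that $\snum<1$ implies that $m(128)$ is
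packed. Apply Lemma \ref{lem:necessary} on $P_{\hat0}^g$, with $\mu=m(2)$ and
$\mu'=m(1)$. It gives $m(2)_h\le2m(2)_g$ for $h<g$, so $m(4)$ is nondecreasing.

Now let $\mu$ and $\mu'$ be induced on $P_f^g$ by $m(36)$ and $m(8)$. Lemma
\ref{lem:weights}, applied to $m(4)$, shows that they are positive and that,
for labels $h<h'$,
\[
\frac{\mu_h}{\mu_{h'}}\le\frac98\,\frac{m(36)_h}{m(36)_{h'}}
\le\frac14\,\frac{m(8)_h}{m(8)_{h'}}\le\frac12\,\frac{\mu'_h}{\mu'_{h'}}.
\]
So Lemma \ref{lem:necessary} applies on $P_f^g$. Moreover,
$m(128)_h/m(128)_g\le\frac{36}{128}\cdot\frac98\cdot\mu_h/\mu_g$. Hence
\[
\sum_{h\in\mG(f,g)}\Bigl(\frac{m(128)_h}{m(128)_g}\Bigr)^{\cd_f(h)}
\le\sum_{b\ge1}2^{b-1}\Bigl(\frac{81}{256}\Bigr)^b=\frac{81}{94}<1.\qedhere
\]
\end{proof}

\section{Two examples}\label{sect:examples}

Both examples are arrangements of lines with the maximal building set. The
letter $L$ denotes a line, and $p$ an intersection point.

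\subsection*{Beyond the ample cones of all realizations}
Take $2N$ lines $L_1,\dots,L_{2N}$ in a plane of $\mathbb{P}^n$, $n\ge3$, no
three of them concurrent. Give weight $1$ to $\hat1$ and to the $N$ points
$L_{2i-1}\cap L_{2i}$. Give weight $\delta$ to the other points and weight
$\delta^2$ to the lines. From \eqref{eq:packed} we see that
$\spack\to N^{1/n}$ as $\delta\to0$. So, for $s=2^{27}N^{1/n}$ and small
$\delta$, the class $\ell=s^{-n}\ell_{m(s)}$ is polarizing on every minor.

In every realization the lines meet pairwise in distinct points, so they span a
plane. Its strict transform $\Pi$ is the blow-up of that plane at these points.
The restriction of divisor classes to $\Pi$ is given by the same formula in
every realization. Ample classes restrict into the convex cone of classes with
positive square and positive degree against $\alpha$. However,
$(\ell|_\Pi)^2=s^2-N+O(\delta)$, which is negative for large $N$ and small
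$\delta$. Hence $\ell$ is not a convex combination of classes that are ample on
realizations.

\subsection*{Numerical positivity is not sufficient}

\begin{proposition}\label{prop:counter}
There are a realizable polymatroid of rank $4$ and a positive weight with
$\snum<\shr$.
\end{proposition}
\begin{proof}
Take two smooth quadrics in $\mathbb{P}^3$. On each one choose $k$ lines from
each ruling, so that lines on different quadrics are disjoint. We get $4k$
lines and $2k^2$ points, with $k$ points on each line. Once the points are
blown up, each line has normal bundle $\mathcal O(1-k)^{\oplus2}$. So every
weight $\mu$ satisfies
\begin{equation}\label{eq:cubic}
\deg\ell_\mu^3=\mu_{\hat1}^3-\sum_p\mu_p^3
-\sum_L\Bigl(3\mu_L^2\bigl(\mu_{\hat1}-\sum_{p\in L}\mu_p\bigr)+2(k-1)\mu_L^3\Bigr).
\end{equation}
Let $m_L=2$, $m_p=3$, and $m_{\hat1}=3k/2$, with $k$ large. We check the
classes induced by $s^{-2}\ell_{m(s)}$, $s\ge1$, on the minors of rank at least
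two.
\begin{itemize}
\item On $P_{\hat0}^L$ the class has degree $2$.
\item On $P_L^{\hat1}$ it has degree $\frac k2(3(s-1)^2+1)-2>0$.
\item On $P_{\hat0}^p$ it is $3s\alpha-2x_L-2x_{L'}$. The products have degrees
$1$, $3s$, and $9ss'-8>0$.
\item On $P$ it is a positive multiple of $\alpha-t\sum x_p-t'\sum x_L$, with
$0\le t,t'\le2/k$. On such classes \eqref{eq:cubic} equals
\[
1-2k^2t^3-12kt'^2(1-kt)-8k(k-1)t'^3.
\]
So the product of any three of them has degree $1+O(1/k)>0$.
\end{itemize}
Hence $\snum\le1$.

For $i=1,2$, let $u_i$ be the sum of the generators $x_L$ and $x_p$ that belong
to the $i$-th quadric. Then $u_1u_2=0$. Add $t$ to the weights of these lines
and points, and take the coefficient of $t^2$ in \eqref{eq:cubic}:
\[
3\deg(\ell_mu_i^2)=-9k^2-2k\Bigl(3\bigl(\tfrac{3k}2-7k\bigr)+12(k-1)\Bigr)=24k.
\]
For $s$ near $1$, the form $\deg(\ell_{m(s)}u^2)$ is therefore positive
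definite on the span of $u_1$ and $u_2$. This plane contains a nonzero
primitive class, so the Hodge--Riemann relations fail. Hence $\shr>1$.
\end{proof}

\end{document}
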